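\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\Scal}{\mathrm{Scal}}

\begin{document}

\title[The Sasaki Join without Orbifolds]{The Sasaki Join and Sasaki-Einstein Metrics without Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sasaki-Einstein metrics, join construction, Sasaki-Ricci solitons, extremal Sasaki metrics}
\subjclass[2020]{53C25}

\begin{abstract}
We give a short proof of the theorem of Boyer and T{\o}nnesen-Friedman that the $\bfw$-Sasaki cone of an $S^3_\bfw$-join with the relative Fano indices contains a Sasaki-Einstein metric, and is exhausted both by Sasaki-Ricci solitons and by extremal Sasaki metrics. The contact forms are written directly on the join, by one formula that is valid for regular, quasi-regular and irregular Reeb vector fields.
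\end{abstract}

\maketitle

\section{Introduction}

In \cite{BT13,BT16} Boyer and T{\o}nnesen-Friedman obtained canonical Sasaki metrics by combining the join construction \cite{BGO07} with the admissible K\"ahler metrics of \cite{ACGT08}. Their Einstein metrics had been found earlier, by another method, by Gauntlett, Martelli, Sparks and Waldram \cite{GMSW04}. The purpose of this paper is to give an elementary proof of the main theorem of \cite{BT13}.

\begin{theorem}\label{main}
Let $N$ be a compact positive K\"ahler-Einstein manifold with primitive K\"ahler class $[\omega_N]\in H^2(N,\bbz)$ and Fano index $\cali_N$, and let $M\to N$ be the corresponding regular Sasaki circle bundle. For a pair $\bfw=(w_1,w_2)$ of relatively prime positive integers put
$$l_1=\frac{\cali_N}{\gcd(w_1+w_2,\cali_N)},\qquad l_2=\frac{w_1+w_2}{\gcd(w_1+w_2,\cali_N)}.$$
Denote by $\cals_\bfv$, $\bfv\in\bbr_{>0}^2$, the Sasakian structures in the $\bfw$-Sasaki cone of the join $M\star_{l_1,l_2}S^3_\bfw$. Then
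\begin{enumerate}
\item some $\cals_\bfv$ is isotopic to a Sasaki-Einstein structure;
\item every $\cals_\bfv$ is isotopic to a Sasaki-Ricci soliton;
\item every $\cals_\bfv$ is isotopic to an extremal Sasakian structure.
\end{enumerate}
\end{theorem}

As in \cite{BT13}, an isotopy is a deformation $\eta\mapsto\eta+d^c\varphi$ of the contact form. It fixes the Reeb vector field and the transverse holomorphic structure. One may keep the contact form fixed instead (Remark \ref{fixed}). The assumption $w_1>w_2$ of \cite{BT13} is not needed.

The proof in \cite{BT13,BT16}, like its extension in \cite{BT22}, starts with rational $\bfv$. It finds the periods of the Reeb orbits, identifies the quotient with a ruled orbifold, and determines its degree, ramification indices and K\"ahler class. Admissible metrics are then built on this orbifold, lifted to the join, and extended to irrational $\bfv$ by continuity. Apostolov and Calderbank \cite{AC21} later explained the extremal metrics as CR twists of weighted extremal product metrics, using the transformation law for the Tanaka-Webster scalar curvature. For Fano $\bbc\mathbb{P}^1$-bundles and their canonical cones there are also existence theorems of a more general kind \cite{MN13,AJL23}.

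We use no quotient by a Reeb flow, no limiting argument and no weighted curvature. The join carries two natural angular forms $\theta_1,\theta_2$, and all our contact forms are
$$\eta=u\,\frac{\theta_1}{v_1}+(1-u)\,\frac{\theta_2}{v_2},$$
where $u$ is a reparametrization of $|z_1|^2\in[0,1]$. The difference $\theta_1/v_1-\theta_2/v_2$ is $d^c$ of an explicit function, for all real $v_1,v_2>0$. This one observation gives the smoothness of $\eta$, the isotopy and the Ricci form. The hypothesis on $(l_1,l_2)$ says only that $d(\theta_1+\theta_2)$ is the Ricci form of $N$. What remains is calculus on $[0,1]$.

The transverse metrics have the form of Calabi's ansatz \cite{Cal82,HS02}, and the ordinary differential equations are the classical ones \cite{Cal82,Koi90}, also used in \cite{BT13}. Futaki \cite{Fut11} applied this ansatz transversally, to cones over possibly irregular Sasaki manifolds, and the idea of treating all Reeb fields on a fixed join at once is in \cite{AC21}. Our contribution is the direct passage from the join to these equations, namely Lemma \ref{key} and Proposition \ref{ansatz}.

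Section 2 recalls the join and introduces the angular forms. Section 3 constructs the metrics and proves Theorem \ref{main}.

\section{The Join Construction}

\subsection{Sasakian Conventions}
Let $\cals=(\xi,\eta,\Phi,g)$ be a Sasakian structure on a manifold of dimension $2n+3$. The local leaf spaces of $\xi$ are K\"ahler, with K\"ahler form $\omega^T=\frac12d\eta$, Ricci form $\rho^T$ and scalar curvature $\Scal^T$. Basic forms are viewed as forms on these spaces. There we put $d^cf=-df\circ J$, so that $df+i\,d^cf$ has type $(1,0)$ and $dd^c=2i\partial\bar\partial$. We need two standard facts \cite[Chapter 7]{BG08}.
\begin{itemize}
\item[(A)] If $\varphi$ is a smooth basic function and $d\eta+dd^c\varphi$ is transversally positive, then $\eta+d^c\varphi$ is the contact form of a Sasakian structure with the same Reeb field and transverse holomorphic structure. We call it \emph{isotopic} to $\cals$.
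\item[(B)] The metric $g$ is Einstein if and only if $\rho^T=(n+2)\,d\eta$.
\end{itemize}

A basic function is a \emph{Killing potential} if its transverse gradient is real holomorphic. The structure $\cals$ is \emph{extremal} if $\Scal^T$ is a Killing potential \cite{BGS08}. It is a \emph{Sasaki-Ricci soliton} if
$$\rho^T-\lambda\,d\eta=dd^cf \quad\bigl(=\mathcal{L}_{\nabla f}\,\omega^T\bigr)$$
for a constant $\lambda>0$ and a Killing potential $f$. The normalization of \cite{FOW09} is $\lambda=n+2$, which is attained at one point of the ray of $\cals$.

\subsection{The $S^3_\bfw$-Join}
Let $n=\dim_\bbc N$. Let $\xi_M$ generate the circle action on $M$, with period $2\pi$, and let $\eta_M$ be the connection form with curvature $\omega=2\pi\omega_N$. The Ricci form of $N$ is $\rho_N=\cali_N\,\omega$. We omit pullbacks from the notation. On $S^3\subset\bbc^2$ let $H_j$ be the rotation field of $z_j$, and let $\eta_0=\sum_j|z_j|^2\,d\arg z_j$ be the standard contact form.

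The join $X=M\star_{l_1,l_2}S^3_\bfw$ is the quotient of $M\times S^3$ by the circle action generated by
$$L=l_2\,\xi_M-l_1(w_1H_1+w_2H_2).$$
This action is free because $\gcd(l_2,l_1w_1w_2)=1$. The CR structure $(\cald,J)$ of $X$ is the isomorphic image of $\ker\eta_M\oplus\ker\eta_0$, with the complex structures coming from $N$ and $\bbc^2$. The \emph{$\bfw$-Sasaki cone} consists of the Sasakian structures $\cals_\bfv$ with this CR structure and with Reeb field
$$\xi_\bfv=v_1H_1+v_2H_2,\qquad v_1,v_2>0.$$
We write $|\bfv|=v_1+v_2$.

\subsection{The Angular Forms}
Put $a_j=l_1w_j/l_2>0$ and
$$\theta_j=d\arg z_j+a_j\,\eta_M\qquad (j=1,2).$$
These forms are invariant and vanish on $L$. So they descend to the dense open set $X_0=\{z_1z_2\neq0\}$ of $X$. Our choice of $(l_1,l_2)$ means that $a_1+a_2=\cali_N$, and hence
\begin{equation}\label{fano}
d\theta_j=a_j\,\omega,\qquad d(\theta_1+\theta_2)=\rho_N.
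\end{equation}

Fix $\bfv$, and let $x=|z_1|^2=1-|z_2|^2$, a smooth basic function on $X$. The contact form of $\cals_\bfv$ is
\begin{equation}\label{etav}
\eta_\bfv=u_0\,\frac{\theta_1}{v_1}+(1-u_0)\,\frac{\theta_2}{v_2},\qquad u_0=\frac{v_1x}{v_1x+v_2(1-x)}.
\end{equation}
Indeed, this form is proportional to $\eta_0+(a_1|z_1|^2+a_2|z_2|^2)\eta_M$, so it vanishes on $\cald$, and it equals $1$ on $\xi_\bfv$. On $X_0$ define
$$s=\frac{\log x}{2v_1}-\frac{\log(1-x)}{2v_2},\qquad \theta=\frac{\theta_1}{v_1}-\frac{\theta_2}{v_2}.$$

\begin{lemma}\label{key}
The function $s$ and the form $\theta$ are basic for $\xi_\bfv$, and $d^cs=\theta$.
\end{lemma}

\begin{proof}
Both are invariant under $H_1$ and $H_2$, and $\theta(\xi_\bfv)=1-1=0$. Since $\eta_M$ vanishes on $\ker\eta_M\oplus\ker\eta_0$, on this bundle we have
$$ds+i\theta=\frac{dz_1}{v_1z_1}-\frac{dz_2}{v_2z_2},$$
which is complex linear. So the basic form $ds+i\theta$ has type $(1,0)$.
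\end{proof}

\section{Admissible Sasaki Constructions}

The affine function
$$p(t)=\frac{a_1}{v_1}\,t+\frac{a_2}{v_2}\,(1-t)$$
is positive on $[0,1]$, and $d\theta=p'\omega$ by \eqref{fano}. Call $F\in C^\infty[0,1]$ \emph{admissible} if it is positive on $(0,1)$ and
\begin{equation}\label{bdry}
F(0)=F(1)=0,\qquad F'(0)=2v_1\,p(0)^n,\qquad F'(1)=-2v_2\,p(1)^n.
\end{equation}

\begin{proposition}\label{ansatz}
Let $F$ be admissible. Then $\cals_\bfv$ is isotopic to a Sasakian structure with contact form $\eta$ and a Killing potential $u:X\to[0,1]$ such that, on $X_0$,
\begin{align}
d^cu&=\frac{F}{p^n}\,\theta,\label{dcu}\\
\rho^T-|\bfv|\,d\eta&=d\Bigl[\Bigl(v_1-|\bfv|u-\frac{F'}{2p^n}\Bigr)\theta\Bigr],\label{ricci}\\
\Scal^T&=\frac{4n\cali_N}{p}-\frac{2F''}{p^n}.\label{scal}
\end{align}
Here $p$, $F$ and the derivatives of $F$ are evaluated at $u$.
\end{proposition}

\begin{proof}
\emph{The function $u$.} By \eqref{bdry} there is $h\in C^\infty[0,1]$ with
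$$\frac{p(t)^n}{F(t)}=\frac1{2v_1t}+\frac1{2v_2(1-t)}+h'(t).$$
Define $u$ as a function of $x$ by
$$\frac{\log u}{2v_1}-\frac{\log(1-u)}{2v_2}+h(u)=s(x).$$
Each side is an increasing diffeomorphism $(0,1)\to\bbr$ in its variable. Multiply by $2v_1$ and exponentiate. The two sides become smooth functions of $u$ and of $x$ near $0$, each with a simple zero at $0$. Multiplying by $-2v_2$ instead does the same at $1$. By the inverse function theorem, $x\mapsto u$ extends to a diffeomorphism of $[0,1]$. Thus $u$ is a smooth basic function on $X$. By construction $du=Fp^{-n}\,ds$, so Lemma \ref{key} gives \eqref{dcu}.

\emph{The contact form.} Put
$$\eta=u\,\frac{\theta_1}{v_1}+(1-u)\,\frac{\theta_2}{v_2}.$$
By \eqref{etav} and Lemma \ref{key}, $\eta-\eta_\bfv=(u-u_0)\,s'(x)\,d^cx$. The function $u-u_0$ vanishes at $x=0,1$, where $s'$ has simple poles. So $(u-u_0)s'$ has a primitive $\varphi\in C^\infty[0,1]$, and $\eta=\eta_\bfv+d^c\varphi$ is smooth on all of $X$. Moreover
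\begin{equation}\label{deta}
d\eta=p\,\omega+du\wedge\theta.
\end{equation}
Since $dx=d|z_1|^2=-d|z_2|^2$ and $d|z_j|^2\wedge d\arg z_j=i\,dz_j\wedge d\bar z_j$, the restriction of $d\eta$ to $\cald$ is
$$p\,\omega+u'(x)\Bigl(\frac{i}{v_1}\,dz_1\wedge d\bar z_1+\frac{i}{v_2}\,dz_2\wedge d\bar z_2\Bigr).$$
By continuity this holds on all of $X$, and it is positive. So (A) applies.

The field $H_1$ preserves $\eta$ and the transverse holomorphic structure, and $\eta(v_1H_1)=u$. Hence $du=-v_1\,\iota_{H_1}d\eta$, and the transverse gradient $\nabla u=-2v_1JH_1$ is real holomorphic.

\emph{The curvature.} Let $y^1,\dots,y^n$ be local holomorphic coordinates on $N$. By Lemma \ref{key} the basic form
$$\Omega=dy^1\wedge\dots\wedge dy^n\wedge(ds+i\theta)$$
has type $(n+1,0)$. It is closed, hence holomorphic, because $d\theta=p'\omega$ and $dy^1\wedge\dots\wedge dy^n\wedge\omega=0$. By \eqref{deta},
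$$(d\eta)^{n+1}=(n+1)F\,\omega^n\wedge ds\wedge\theta=\mathrm{const}\cdot F\det(\omega_{j\bar k})\,\Omega\wedge\bar\Omega.$$
Therefore, by \eqref{dcu},
$$\rho^T=\rho_N-\tfrac12\,dd^c\log F=\rho_N-d(G\theta),\qquad G=\frac{F'}{2p^n}.$$
Now \eqref{ricci} follows from \eqref{fano} and the identity
$$\theta_1+\theta_2=|\bfv|\,\eta+(v_1-|\bfv|u)\,\theta.$$
Finally, $\rho^T=(\cali_N-p'G)\,\omega-G'\,du\wedge\theta$. Comparison with \eqref{deta} gives
$$\Scal^T=4\Bigl(\frac{n(\cali_N-p'G)}{p}-G'\Bigr)=\frac{4n\cali_N}{p}-\frac{4(p^nG)'}{p^n},$$
which is \eqref{scal}.
\end{proof}

\subsection{The Einstein Condition}
The following lemma serves for both Einstein metrics and solitons.

\begin{lemma}\label{soliton}
Suppose that $c\in\bbr$ satisfies
\begin{equation}\label{balance}
\int_0^1e^{ct}\,(v_1-|\bfv|t)\,p(t)^n\,dt=0.
\end{equation}
Then $\cals_\bfv$ is isotopic to a Sasakian structure with $\rho^T-|\bfv|\,d\eta=\frac c2\,dd^cu$ for a Killing potential $u$.
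\end{lemma}

\begin{proof}
Let $F$ be the solution of
$$F'+cF=2(v_1-|\bfv|t)\,p^n,\qquad F(0)=0.$$
The derivative of $e^{ct}F$ is twice the integrand in \eqref{balance}, so $F(1)=0$. The equation then gives the values of $F'(0)$ and $F'(1)$ in \eqref{bdry}. Also $e^{ct}F$ increases strictly up to $t=v_1/|\bfv|$ and decreases strictly afterwards, so $F>0$ on $(0,1)$. Thus $F$ is admissible. The bracket in \eqref{ricci} equals $\frac c2Fp^{-n}\theta$, which is $\frac c2\,d^cu$ by \eqref{dcu}. This proves the identity on $X_0$, and hence on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
For $c=0$, the integral in \eqref{balance} multiplied by $(v_1v_2)^n$ is
\begin{equation}\label{einstein}
\int_0^1\bigl(v_1(1-t)-v_2t\bigr)\bigl(a_1v_2t+a_2v_1(1-t)\bigr)^n\,dt.
\end{equation}
This polynomial in $\bfv$ is positive at $(n+2,0)$ and negative at $(0,n+2)$. So it vanishes at some $\bfv$ with $v_1,v_2>0$ and $|\bfv|=n+2$. Lemma \ref{soliton} gives $\rho^T=(n+2)\,d\eta$, and the metric is Einstein by (B).
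\end{proof}

\begin{example}
Put $k=w_1v_2/(w_2v_1)$. Expanding \eqref{einstein} shows that it vanishes exactly when
$$\sum_{j=0}^{n+1}\bigl((n+1-j)w_1-jw_2\bigr)k^j=0;$$
compare \cite{BT22}. The coefficients change sign once, so there is exactly one positive root. For $N=\bbc\mathbb{P}^1$ and $\bfw=(3,1)$ it is $k=(1+\sqrt{13})/2$. This is the irregular Reeb field of $Y^{2,1}$, in agreement with \cite{BT13}.
\end{example}

\subsection{Solitons and Extremal Metrics}
From now on $\bfv$ is an arbitrary point of the cone.

\begin{proof}[Proof of Theorem \ref{main}(2)]
As in \cite{TZ02}, we find $c$ by minimization. Since $t_*=v_1/|\bfv|$ lies in $(0,1)$, the function
$$c\longmapsto\int_0^1e^{c(t-t_*)}\,p(t)^n\,dt$$
tends to $+\infty$ as $c\to\pm\infty$. At a minimum its derivative vanishes, which is \eqref{balance}. Now apply Lemma \ref{soliton}.
\end{proof}

For the last part, the root counting of Hwang \cite{Hwa94} and Guan \cite{Gua95} can be shortened to a remark on convexity.

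\begin{proof}[Proof of Theorem \ref{main}(3)]
For an affine function $\ell(t)$, define $F$ by
$$\frac{F''}{p^n}=\frac{2n\cali_N}{p}-\ell,\qquad F(0)=0,\qquad F'(0)=2v_1\,p(0)^n.$$
The map $\ell\mapsto(F(1),F'(1))$ is an affine map between planes, with linear part
$$\ell\longmapsto-\Bigl(\int_0^1(1-t)\,\ell\,p^n\,dt,\ \int_0^1\ell\,p^n\,dt\Bigr).$$
An element of the kernel has $\int_0^1\ell^2p^n\,dt=0$, so the map is bijective. Hence we can choose $\ell$ so that \eqref{bdry} holds.

Suppose that $F(t_0)\le0$ for some $t_0\in(0,1)$. By the mean value theorem there are $0<t_1<t_0<t_2<1$ with $F'(t_1)\le0\le F'(t_2)$. Since $F'(0)>0>F'(1)$, the function $F''$ is negative somewhere in $(0,t_1)$, nonnegative somewhere in $(t_1,t_2)$, and negative somewhere in $(t_2,1)$. But $F''/p^n=2n\cali_N/p-\ell$ is convex, so the set where it is negative is an interval. This contradiction shows that $F$ is admissible.

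By \eqref{scal} and continuity, $\Scal^T=2\ell(u)$ on $X$, and this is a Killing potential.
\end{proof}

\begin{remark}\label{fixed}
Let $\chi=u_0^{-1}\circ u$, a diffeomorphism of $[0,1]$. The map
$$(m,z_1,z_2)\longmapsto\Bigl(m,\ \sqrt{\tfrac{\chi(x)}{x}}\,z_1,\ \sqrt{\tfrac{1-\chi(x)}{1-x}}\,z_2\Bigr)$$
of $M\times S^3$ descends to a diffeomorphism of $X$. It preserves $\xi_\bfv$, $\theta_1$ and $\theta_2$, and pulls $\eta_\bfv$ back to $\eta$. So each structure constructed above is isomorphic to one of the form $(\xi_\bfv,\eta_\bfv,\Phi,g)$, with the original contact form.
\end{remark}

\end{document}
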